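# A short proof of the tensor product theorem for quantum loop algebras at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jakelić and Moura gave a sufficient condition for a tensor product of simple modules over a quantum loop algebra at a root of unity to be a highest-ℓ-weight module. We give a short proof whose main step is the partial fraction decomposition of a Drinfeld current. It uses no determinants, Weyl modules or crystal bases. The original statement needs a correction concerning Frobenius factors, and we give the exact one. Their block decomposition theorem then follows without case analysis.

## 1. Introduction

### 1.1. Notation

We follow the conventions of [JM]. Let $\mathfrak g$ be a complex simple Lie algebra with Cartan matrix $(c_{ij})_{i,j\in I}$ and symmetrizers $d_i$. Let $\xi\in\mathbb C^\times$ have either infinite order, or odd order $l\ge1$ prime to the lacing number. Put $\xi_i=\xi^{d_i}$. Let $U$ be Lusztig's divided-power specialization of the quantum loop algebra at $q=\xi$. Modules are finite-dimensional weight modules of type 1. The case where $\xi$ is the indeterminate $q$ is treated in §5.

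The group $\mathcal P$ of ℓ-weights consists of the $I$-tuples of rational functions of $u$ equal to $1$ at $u=0$. It is free abelian on the elements $\omega_{i,a}=(1-\delta_{ij}au)_{j\in I}$, $a\in\mathbb C^\times$. The tuples of polynomials form the monoid $\mathcal P^+$, which indexes the simple modules $V(\lambda)$. Define elements $\alpha_{i,a}$ and automorphisms $T_i$ of $\mathcal P$ by
$$
\alpha_{i,a}=\omega_{i,a}\,\omega_{i,a\xi_i^2}\prod_{j\ne i}\prod_{k=1}^{|c_{ji}|}\omega_{j,\,a\xi_i\xi^{|c_{ji}|+1-2k}}^{-1},
\qquad T_i\,\omega_{j,a}=\omega_{j,a}\,\alpha_{i,a}^{-\delta_{ij}} .
$$
Let $\mathcal Q$ be the subgroup generated by the $\alpha_{i,a}$.

If $\xi$ has order $l$, call a polynomial *regular* if it has no factor $1-bu^l$ with $b\neq0$. Each $\lambda\in\mathcal P^+$ factors uniquely as $\lambda(u)=\lambda'(u)\lambda''(u^l)$ with all components of $\lambda'$ regular. In particular $\lambda'=1$ when $\xi=1$. If $\xi$ has infinite order, every polynomial is regular, and we put $\lambda'=\lambda$ and $\lambda''=1$.

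Given $\lambda\in\mathcal P^+$ and a reduced word $w_0=s_{i_e}\cdots s_{i_1}$ for the longest element of the Weyl group, put
$$
P_t=(T_{i_{t-1}}\cdots T_{i_1}\lambda')_{i_t}\qquad(1\le t\le e).
$$
The $T_i$ satisfy the braid relations, and the $P_t$ are polynomials [Ch, Props. 3.1, 3.2].

We recall the hypothesis of [JM, Defs. 2.1.3, 2.3.3]. A regular polynomial is factored canonically into strings $f_{a,r}=\prod_{p=0}^{r-1}(1-a\xi_i^{r-1-2p}u)$. (Any factorization into strings would serve below.) A pair $(f,g)$ of polynomials is *$\xi_i$-resonant* if $f$ and $g$ have no common factor $1-bu^l$ (when $\xi$ has order $l$), and
$$
a/b\ne\xi_i^{-(r+s-2p)}\qquad(0\le p<r)\tag{1}
$$
for all strings $f_{a,r}$ and $f_{b,s}$ of the regular parts of $f$ and $g$, respectively.

For $\xi\ne1$, a pair $(\lambda,\mu)$ in $\mathcal P^+$ is *in resonant order* if, for some reduced word:

- **(a)** $(\lambda_i,\mu_i)$ is $\xi_i$-resonant for all $i$;
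- **(b)** $(P_t,\mu'_{i_t})$ is $\xi_{i_t}$-resonant for all $t$;
- **(c)** every $P_t$ is regular.

For $\xi=1$ the requirement is that $\prod_i\lambda_i$ and $\prod_i\mu_i$ be coprime.

### 1.2. The theorems

**Theorem A.** *Let $\lambda_1,\dots,\lambda_m\in\mathcal P^+$, with $(\lambda_j,\lambda_k)$ in resonant order for all $j<k$.*

1. *The module $V(\lambda_1')\otimes\cdots\otimes V(\lambda'_m)$ is generated from its top weight space by the $x^-_{i,r}$, without divided powers. In particular it is generated from that space by the small quantum loop algebra.*
2. *The module $V(\lambda_1)\otimes\cdots\otimes V(\lambda_m)$ is a highest-ℓ-weight module if and only if*
$$
\text{the polynomials }\ \textstyle\prod_{i\in I}(\lambda''_j)_i\ \ (1\le j\le m)\ \text{ are pairwise coprime.}\tag{F}
$$

This is the main theorem of [JM] (Theorem 5.1.1 of the arXiv version), with one necessary correction. There the tensor product in part 2 is asserted always to be highest-ℓ-weight.

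Condition (F) does hold automatically if $\xi$ has infinite order, if $\xi=1$, if $\mathfrak g=\mathfrak{sl}_2$, or if all $\lambda_j=\lambda_j'$. It can fail otherwise. Take $\mathfrak g=\mathfrak{sl}_3$, $l\geq 3$, $\lambda_1=(1-u^l,1)$ and $\lambda_2=(1,1-u^l)$. Then (a)–(c) hold trivially. But the tensor product is the Frobenius pullback of the evaluation module $\mathbb C^3\otimes(\mathbb C^3)^*=\mathfrak{sl}_3\oplus\mathbb C$, which is decomposable. Theorem A proves the assertion of [JM] in every case in which it is true.

We also reprove the block theorem [JM, Theorem 6.2.2]. For $\gamma\in\mathcal P/\mathcal Q$, let $\mathcal C^\gamma$ be the category of modules whose ℓ-weights all lie in $\gamma$.

**Theorem B.** *The categories $\mathcal C^\gamma$ are the blocks of the category of modules.*

We do not discuss the separate results of [JM] on characters of fundamental modules.

### 1.3. Earlier work, and what is new

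For generic $q$, Theorem A is due to Chari [Ch]. Her proof reduces to $\mathfrak{sl}_2$ and uses two substantial results there. One is a determinant computation for tensor products of evaluation modules [CP1]. The other identifies Weyl modules with tensor products of two-dimensional modules. The proof in [JM], the only one I know at roots of unity, follows this plan and takes the dimensions of Weyl modules from crystal basis theory.

For Yangians, Gautam and Wendlandt [GW] expressed the criterion through the poles of the currents, again using Chari's argument for cyclicity. Friesen, Weekes and Wendlandt [FWW] identified the pole criterion with the braid group criterion. An extension to shifted Yangians appears in [KLLPW].

Theorem B is due to Etingof and Moura [EM] for $|\xi|\ne1$, to Chari and Moura [CM1, CM2] for $\xi=1$ and generic $\xi$, and to [JM] at roots of unity. See also [KKOP]. The proof in [JM] lifts to generic $q$ and relies on a type-by-type presentation of $\mathcal P/\mathcal Q$.

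Apart from condition (F), what is new here is the proofs.

- For Theorem A, a single identity, (7) below, replaces the $\mathfrak{sl}_2$ case of the theorem, the determinant, and the theory of Weyl modules.
- For Theorem B, duality replaces the type-by-type presentation, and the generic case is not assumed.

We quote the foundational facts listed in §2, and no result proved in [JM].

Several ideas are borrowed. The emphasis on poles comes from [GW, FWW]. The passage along extremal vectors, and the reduction to the vector (lowest)⊗(highest), come from [AK, Ch]. Rationality of the currents goes back to [BK], and for generic $q$ Lemma 1(a) is essentially in [MY]. The comparison of lattices in Lemma 7 is Brauer's classical argument.

## 2. Standard facts

We have $U=U^-U^0U^+$ [CP2, Prop. 6.1]. The algebra $U^\pm$ is generated by the divided powers $(x^\pm_{i,r})^{(k)}$. The commutative algebra $U^0$ is generated by the Cartan part of the finite quantum group and the elements $p_{i,s}=s\,h_{i,s}/[s]_{q_i}$, $s\ne0$. These lie in the integral form, since Newton's identities express them through the usual generators $\Lambda_{i,r}$.

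Let $\mathfrak u^\pm$ be the algebra generated by the $x^\pm_{i,r}$, and put
$$
X_i(u)=\sum_{r\ge1}x^-_{i,r}u^r,\qquad \Psi_i(u)=\sum_{r\ge0}\psi^+_{i,r}u^r .
$$
The defining relations give $[x^+_{i,s},x^-_{j,r}]\in\delta_{ij}U^0$ and
$$
[p_{j,s},x^\pm_{i,r}]=\pm[c_{ji}]_{\xi_j^s}\,x^\pm_{i,r+s},\qquad
(\xi_i-\xi_i^{-1})[x^+_{i,s},x^-_{i,r}]=\psi^+_{i,r+s},\tag{2}
$$
the second for $r+s>0$. For $\xi=1$, modules are modules over the loop algebra $L\mathfrak g$, and the second commutator acts as $p_{i,r+s}$. Our hypothesis on $\xi$ ensures that $[2]_{\xi_i^s}=\xi_i^s+\xi_i^{-s}$ never vanishes.

Define homomorphisms $p_{j,s}:\mathcal P\to(\mathbb C,+)$ by $p_{j,s}(\omega_{i,a})=\delta_{ij}a^s$. Then
$$
p_{j,s}(\alpha_{i,a})=[c_{ji}]_{\xi_j^s}\,(a\xi_i)^s.\tag{3}
$$
The ℓ-weight space $V_\nu$ is the generalized eigenspace of the $p_{j,s}$, with eigenvalues $p_{j,s}(\nu)$, in the weight space of weight $\operatorname{wt}\nu=\sum_i(\deg\nu_i)\varpi_i$. On a highest vector of ℓ-weight $\mu$, the series $\Psi_i(u)$ acts by the rational function
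$$
\psi_i^\mu(u)=\xi_i^{\deg\mu_i}\,\mu_i(\xi_i^{-1}u)/\mu_i(\xi_iu)=\psi_i^{\mu'}(u).
$$
We record its zeros in the finite set
$$
Z(\mu)=\{(i,a)\in I\times\mathbb C^\times:\ \psi_i^\mu(1/(a\xi_i))=0\}.
$$

We quote four facts.

**(K1)** The simple modules are the $V(\lambda)$, $\lambda\in\mathcal P^+$ [CP2, Thms. 2.1, 8.2]. Weight multiplicities are invariant under the Weyl group.

Hence, in a tensor product of simple modules, the highest and lowest weight spaces are lines. We call their nonzero elements *top* and *bottom* vectors.

**(K2)** The coproduct is triangular [Da, Prop. 7.1], [Ch, Prop. 2.2]. Grade $U$ by height, so that $x^\pm_{i,r}$ has degree $\pm1$. Then $\Delta x^+_{i,r}\in x^+_{i,r}\otimes1+U_{\le0}\otimes U$. Modulo $U_{<0}\otimes U_{>0}$,
$$
\Delta p_{i,s}\equiv p_{i,s}\otimes1+1\otimes p_{i,s},\qquad
\Delta X_i(u)\equiv X_i(u)\otimes\Psi_i(u)+1\otimes X_i(u).\tag{4}
$$

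These formulas hold in the integral form, so they specialize. They are exact on $v\otimes w$ whenever $v$ is a bottom vector or $w$ is a top vector. In particular, $V(\lambda\mu)$ is a composition factor of $V(\lambda)\otimes V(\mu)$.

**(K3)** Let $\xi$ have order $l>1$. The module $V(\lambda''(u^l))$ is the Frobenius pullback of the simple $L\mathfrak g$-module $\overline V(\lambda'')$. Frobenius is a Hopf algebra map which kills the $x^\pm_{i,r}$. The module $V(\lambda)$ is the tensor product of $V(\lambda')$ and $V(\lambda''(u^l))$. Finally, $V(\lambda')$ is simple over the algebra generated by $\mathfrak u^\pm$ and $U^0$. See [CP2, §9] and [FM2].

The order of the two tensor factors is immaterial, since both products have $V(\lambda)$ as a composition factor and have its dimension. The last assertion and the commutation relations give
$$
V(\lambda')=\mathfrak u^-v^+=\mathfrak u^+v^-\tag{5}
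$$
for a top vector $v^+$ and a bottom vector $v^-$. For the other values of $\xi$, (5) is immediate.

**(K4)** The $L\mathfrak g$-module $\overline V(\lambda)$ is a tensor product of simple evaluation modules at the distinct inverse roots of $\prod_i\lambda_i$. A tensor product of nontrivial simple evaluation modules is simple exactly when the evaluation points are distinct [CP2, Thm. 2.5].

Such a product is always semisimple, because $L\mathfrak g$ acts through a semisimple quotient $\mathfrak g^{\oplus n}$.

## 3. Proof of Theorem A

### 3.1. Partial fractions

For a module $V$, let $E_i\subset\operatorname{End}V$ be the span of the operators $x^-_{i,r}$, $r\in\mathbb Z$. By (2), the map $D=-\operatorname{ad}(p_{i,1})/[2]_{\xi_i}$ sends $x^-_{i,r}$ to $x^-_{i,r+1}$. So $D$ is invertible on the finite-dimensional space $E_i$, and $D^{-1}$ is a polynomial in $D$. Thus the $x^-_{i,r}$ with $r\ge1$ already span $E_i$. The same argument applies to the $x^+_{i,r}$, so *we may always restrict to $r\ge1$*.

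Write $E_i=\bigoplus_aE_{i,a}$, where $E_{i,a}$ is the generalized eigenspace of $D$ with eigenvalue $a\xi_i$.

**Lemma 1.**

(a) $E_{i,a}V_\nu\subset V_{\nu\alpha_{i,a}^{-1}}$.

(b) *The series $X_i(u)$ acts on $V$ as a rational function. For a linear map $\phi$ defined on $E_i$, the function $\phi(X_i(u))$ has no pole at $1/(a\xi_i)$ if and only if $\phi(E_{i,a})=0$.*

*Proof.* (a) On $E_i$ we have $\operatorname{ad}p_{j,s}=-[c_{ji}]_{\xi_j^s}D^s$. By (3), its only eigenvalue on $E_{i,a}$ is $-p_{j,s}(\alpha_{i,a})$. Generalized eigenvalues add under the action map $E_i\otimes V\to V$.

(b) Write $x^-_{i,0}=\sum_by_b$ with $y_b\in E_{i,b}$. Then
$$
X_i(u)=\sum_b uD(1-uD)^{-1}y_b .
$$
The $b$-th term vanishes at $0$, and its only possible pole on $\mathbb P^1$ is $1/(b\xi_i)$. Its Taylor coefficients span $E_{i,b}$. A rational function with no poles which vanishes at $0$ is zero, and the claim follows. ∎

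**Lemma 2.** *Let $v$ be a top vector of $V(\mu)$.*

(a) *If $\xi\ne1$ and $(i,a)\notin Z(\mu)$, then $X_i(u)v/\psi_i^\mu(u)$ has no pole at $1/(a\xi_i)$.*

(b) *If $\mu=\omega_{i,a}$, then $X_i(u)v=\dfrac{u}{1-a\xi_iu}\,\bar v$, where $\bar v\ne0$ has ℓ-weight $\omega_{i,a}\alpha_{i,a}^{-1}$.*

*Proof.* Suppose a vector $y$ of weight $\operatorname{wt}\mu-\alpha_i$ is killed by all $x^+_{i,s}$, $s\ge1$. The other raising generators kill it for weight reasons. So $Uy=U^-U^0y$ does not contain $v$, and $y=0$. Therefore the $x^+_{i,s}$, viewed as maps to $\mathbb Cv$, span the dual of this weight space.

(a) By (2),
$$
(\xi_i-\xi_i^{-1})\,x^+_{i,s}X_i(u)v=u^{-s}\bigl(\psi_i^\mu(u)-\text{a polynomial}\bigr)v.\tag{6}
$$
After division by $\psi_i^\mu$, the right side has poles in $\mathbb C^\times$ only at zeros of $\psi_i^\mu$.

(b) Here $\psi_i^\mu(u)=\xi_i+(\xi_i-\xi_i^{-1})\sum_{r\ge1}(a\xi_iu)^r$. So $x^+_{i,s}x^-_{i,r}v=(a\xi_i)^{r+s}v$ for $r,s\ge1$, and this holds for $\xi=1$ as well. Hence $\bar v=x^-_{i,1}v$ is nonzero and $x^-_{i,r}v=(a\xi_i)^{r-1}\bar v$. Lemma 1(b) gives $E_{i,b}v=0$ for $b\ne a$, and Lemma 1(a) gives the ℓ-weight of $\bar v$. ∎

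### 3.2. The main step

Say that a set $S\subset I\times\mathbb C^\times$ *suffices for* a simple module if some product of operators from the spaces $E_{i,a}$, $(i,a)\in S$, takes a top vector to a bottom vector. By (5), some finite set suffices for $V(\lambda')$.

**Proposition 3.** *Let $\lambda_1,\dots,\lambda_m\in\mathcal P^+$. Suppose that, for each $j<m$, some set $S_j$ suffices for $V(\lambda'_j)$ and is disjoint from $Z(\lambda_k)$ for all $k>j$. Then both conclusions of Theorem A hold.*

*Proof of conclusion 1.* We may assume that $\xi\ne1$ and $\lambda_j=\lambda_j'$ for all $j$. We use induction on $m$, the case $m=1$ being (5). Let $v_k$ be a top vector of $V(\lambda_k)$, and put
$$
V=V(\lambda_1),\quad W=V(\lambda_2)\otimes\cdots\otimes V(\lambda_m),\quad w=v_2\otimes\cdots\otimes v_m,\quad N=\mathfrak u^-(v_1\otimes w).
$$
By the commutation relations, $N$ is stable under all $x^\pm_{i,r}$. By induction, $W=\mathfrak u^-w$.

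Suppose that $v\otimes w\in N$ and $(i,a)\in S_1$. Write $\psi_k=\psi_i^{\lambda_k}(u)$. Then (4) gives
$$
\frac{X_i(u)(v\otimes w)}{\psi_2\cdots\psi_m}
=X_i(u)v\otimes w+\sum_{k=2}^m\frac1{\psi_2\cdots\psi_{k-1}}\;v\otimes v_2\otimes\cdots\otimes\frac{X_i(u)v_k}{\psi_k}\otimes\cdots\otimes v_m.\tag{7}
$$
The left side is zero modulo $N$. The sum has no pole at $1/(a\xi_i)$, by the hypothesis and Lemma 2(a). So, modulo $N$, the function $X_i(u)v\otimes w$ has no pole there either. Applying Lemma 1(b) to $\phi(y)=yv\otimes w \bmod N$, we get
$$
E_{i,a}v\otimes w\subset N .
$$
Since $S_1$ suffices for $V$, iteration gives $v^-\otimes w\in N$ for a bottom vector $v^-$ of $V$.

By (4), $x^-_{i,r}(v^-\otimes w')=v^-\otimes x^-_{i,r}w'$ for all $w'\in W$. Hence $v^-\otimes W\subset N$.

Let $V_h$ be the sum of the weight spaces of $V$ at height at most $h$ above the bottom. For $v\in V_h$, (K2) gives
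$$
x^+_{i,r}(v\otimes w')\in x^+_{i,r}v\otimes w'+V_h\otimes W .
$$
Since $V=\mathfrak u^+v^-$, induction on $h$ gives $V_h\otimes W\subset N$ for all $h$. Thus $N=V\otimes W$.

*Proof of conclusion 2.* If $\xi$ has infinite order, this is conclusion 1. If $\xi=1$, it is (K4). Otherwise (K3) gives $\bigotimes_jV(\lambda_j)\cong A\otimes B$, where $A=\bigotimes_jV(\lambda_j')$ and $B$ is the Frobenius pullback of $\bigotimes_j\overline V(\lambda_j'')$.

If (F) fails, then $B$ is decomposable by (K4). So is $A\otimes B$, which therefore is not highest-ℓ-weight.

If (F) holds, then $B$ is simple. Let $a^+$ and $b^+$ be top vectors, and put $N=U(a^+\otimes b^+)$. By (4) and (K3), $X_i(u)(a\otimes b^+)=X_i(u)a\otimes b^+$ for all $a\in A$. So $A\otimes b^+\subset N$ by conclusion 1. The space $\{b:A\otimes b\subset N\}$ is a submodule of $B$, by the Hopf algebra identity
$$
a\otimes xb=\sum x_{(2)}\cdot\bigl(\kappa^{-1}(x_{(1)})a\otimes b\bigr),
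$$
where $\kappa$ is the antipode. It contains $b^+$, so it equals $B$. ∎

### 3.3. The braid group gives a sufficient set

For $\lambda\in\mathcal P^+$ and a reduced word, put
$$
S(\lambda)=\{(i_t,a):\ 1\le t\le e,\ P_t(1/a)=0\}.
$$

**Lemma 4.** *If $\xi\ne1$ and every $P_t$ is regular, then $S(\lambda)$ suffices for $V(\lambda')$.*

*Proof.* We show by induction on $t$ that the allowed operators reach a nonzero vector of ℓ-weight $T_{i_t}\cdots T_{i_1}\lambda'$. For $t=e$ this is a bottom vector.

Suppose we have reached $v\neq0$ of ℓ-weight $\nu=T_{i_{t-1}}\cdots T_{i_1}\lambda'$. Put $i=i_t$ and $\sigma=s_{i_{t-1}}\cdots s_{i_1}$, and write $P=P_t=\nu_i=\prod_{k=1}^n(1-b_ku)$. The weight $\sigma(\operatorname{wt}\lambda')$ of $v$ has multiplicity one. Since $\sigma^{-1}\alpha_i>0$, adding a positive multiple of $\alpha_i$ to it does not give a weight. So $v$ generates a highest-ℓ-weight module over the rank one algebra at the node $i$, with simple quotient $V(P)$.

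As $P$ is regular, (5) shows that some product of $n$ operators $x^-_{i,r}$ takes $v$ to a vector whose image in $V(P)$ is a bottom vector. Decompose each factor along $E_i=\bigoplus_a E_{i,a}$. We find $y=y_1\cdots y_nv$, with $y_k\in E_{i,a_k}$, having the same property. By Lemma 1(a), $y$ has ℓ-weight $\nu\prod_k\alpha_{i,a_k}^{-1}$.

On the other hand, $V(P)$ is a composition factor of $\bigotimes_kV(1-b_ku)$ and has the same lowest weight. By Lemma 2(b) and (4), the ℓ-weight of its bottom vector is the $i$-th component of $\nu\prod_k\alpha_{i,b_k}^{-1}$.

Compare the eigenvalues of $p_{i,s}$, using (3) and $[2]_{\xi_i^s}\ne0$. We get $\sum_ka_k^s=\sum_kb_k^s$ for all $s\ge1$. So the $a_k$ are a permutation of the $b_k$. Thus every $(i,a_k)$ lies in $S(\lambda)$, and $y$ has ℓ-weight $T_i\nu$. ∎

The next lemma is needed only because the hypothesis of Theorem A allows a different reduced word for each pair.

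**Lemma 5.** *The set $S(\lambda)$ does not depend on the reduced word.*

*Proof.* Construct the $P_t$ from the same $\lambda'$, but with an indeterminate $q$ in place of $\xi$. Setting $q=\xi$ recovers the original $P_t$, so it is enough to treat this case. By the definition of the $T_i$,
$$
\lambda'\,(T_{i_e}\cdots T_{i_1}\lambda')^{-1}=\prod_t\prod_a\alpha_{i_t,a},
$$
where $a$ runs over the inverse roots of $P_t$ with multiplicity. The left side is independent of the word, by the braid relations. So it remains to see that the $\alpha_{i,a}$ are multiplicatively independent.

The matrix $([c_{ji}]_{q_j^s})$ is invertible, since at $q=1$ it is the Cartan matrix. By (3), a relation $\prod\alpha_{i,a}^{n_{i,a}}=1$ therefore gives $\sum_an_{i,a}a^s=0$ for all $i$ and all $s\ge1$. Hence all $n_{i,a}=0$. ∎

**Proof of Theorem A.** For $\xi=1$, apply Proposition 3 with $S_j=\varnothing$. Now let $\xi\ne1$, and let $(\lambda,\mu)$ be in resonant order.

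A string $f_{b,s}$ of $\mu_i'$ contributes the factor $\xi_i^s(1-b\xi_i^{-s}u)/(1-b\xi_i^su)$ to $\psi_i^\mu$. So $(i,c)\in Z(\mu)$ implies $c=b\xi_i^{-s-1}$ for one such string. On the other hand, $(i,c)\in S(\lambda)$ means that $c=a\xi_i^{r-1-2p}$, with $0\le p<r$, for a string $f_{a,r}$ of some $P_t$ with $i_t=i$. Inequality (1) says exactly that these two values differ. Thus (b) gives $S(\lambda)\cap Z(\mu)=\varnothing$.

By (c) and Lemmas 4 and 5, Proposition 3 applies with $S_j=S(\lambda_j)$. ∎

## 4. Proof of Theorem B

We first extend Lemma 1(a) to divided powers.

**Lemma 6.** *The operator $(x^\pm_{i,r})^{(k)}$ maps $V_\nu$ into a sum of spaces $V_{\nu(\alpha_{i,a_1}\cdots\alpha_{i,a_k})^{\pm1}}$.*

*Proof.* In the generic algebra, let $F$ be the $\mathbb C(q)$-span of the words $x^\pm_{i,r_1}\cdots x^\pm_{i,r_k}$. Regard it as a quotient of $\mathbb C(q)[z_1^{\pm1},\dots,z_k^{\pm1}]$, with this word the image of $z_1^{r_1}\cdots z_k^{r_k}$. By (2), $\operatorname{ad}p_{j,s}$ is induced by multiplication by $\pm[c_{ji}]_{q_j^s}\pi_s$, where $\pi_s=z_1^s+\dots+z_k^s$. So $F$ is a module over the algebra $\Sigma=\mathbb C[\pi_s:s\ne0]$ of symmetric Laurent polynomials, with $\pi_s$ acting as $\pm\operatorname{ad}(p_{i,s})/[2]_{q_i^s}$.

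Let $F_0$ be the intersection of $F$ with the integral form localized at $q=\xi$. It contains $(x^\pm_{i,r})^{(k)}$. Since $[2]_{q_i^s}$ is a unit in this localization, $\Sigma$ preserves both $F_0$ and the kernel of $F_0\to\operatorname{End}V$. The image of $F_0$ is therefore a finite-dimensional $\Sigma$-module.

Decompose this image into generalized eigenspaces. Every character of $\Sigma$ is evaluation at a point $(a_1\xi_i,\dots,a_k\xi_i)\in(\mathbb C^\times)^k$. By (3), the only eigenvalue of $\operatorname{ad}p_{j,s}$ on the corresponding summand is $\pm p_{j,s}(\alpha_{i,a_1}\cdots\alpha_{i,a_k})$. Conclude as in Lemma 1(a). ∎

By Lemma 6, the module $V(\lambda)=U^-v^+$ is the sum of its spaces $V(\lambda)_\nu$ with $\nu\in\lambda\mathcal Q$. By (K1), every module $V$ is therefore the direct sum of its ℓ-weight spaces. By Lemma 6 again, $\bigoplus_{\nu\in\gamma}V_\nu$ is a submodule for each $\gamma\in\mathcal P/\mathcal Q$. So the category is the direct sum of the $\mathcal C^\gamma$. It remains to show that each $\mathcal C^\gamma$ is nonzero and indecomposable.

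**Lemma 7.** *All composition factors of $M=V(\lambda_1)\otimes\cdots\otimes V(\lambda_m)$ lie in one block.*

*Proof.* Twisting by the automorphism $x^\pm_{i,r}\mapsto c^rx^\pm_{i,r}$ turns $V(\lambda(u))$ into $V(\lambda(cu))$. It replaces $(i,a)$ by $(i,ca)$ in $Z(\lambda)$, and in any set that suffices for $V(\lambda')$. Choose finite sufficient sets, and twist the $j$-th factor of $M$ by $c^j$. For all but finitely many $c$, both (F) and the hypothesis of Proposition 3 then hold. For these $c$, the twisted product is generated by its top vector $v$.

Now put $R=\mathbb C[z^{\pm1}]$, and let $U$ act on $M_R=M\otimes R$ with the $j$-th factor twisted by $z^j$. The submodule $L=RUv$ is free over the principal ideal domain $R$. It has full rank, because it surjects onto the fibre of $M_R$ at a general point $z=c$. Hence each element of $U$ has the same trace on $L$ as on $M_R$.

Setting $z=1$, we see that $L/(z-1)L$ and $M$ have the same traces. In characteristic zero they therefore have the same composition factors. But $L/(z-1)L$ is a highest-ℓ-weight module, so it is indecomposable. ∎

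Write $\mu\prec\lambda$ if $V(\mu)$ is a composition factor of some product $V(\lambda_1)\otimes\cdots\otimes V(\lambda_m)$ with $\lambda_1\cdots\lambda_m=\lambda$. Let $\sim$ be the equivalence relation on $\mathcal P^+$ generated by $\prec$. Since $V(\lambda)$ is also a composition factor of that product, Lemma 7 shows that equivalent ℓ-weights give simple modules in the same block.

Tensoring with $V(\nu)$ shows that $\mu\prec\lambda$ implies $\mu\nu\prec\lambda\nu$. So $G=\mathcal P^+/{\sim}$ is a commutative monoid. Write $V(\lambda)^*\cong V(\lambda^*)$. The evaluation map $V(\lambda)^*\otimes V(\lambda)\to\mathbb C$ shows that $1\prec\lambda^*\lambda$. Thus $G$ is a group, and the map $\mathcal P^+\to G$ extends to a homomorphism $\mathcal P\to G$.

We claim that this homomorphism kills $\alpha_{i,a}$. Let $v$ and $w$ be top vectors of the factors of $M=V(\omega_{i,a})\otimes V(\omega_{i,a\xi_i^2})$. On $w$, the series $\Psi_i(u)$ acts by $\xi_i(1-a\xi_iu)/(1-a\xi_i^3u)$. So (4) and Lemma 2(b) give
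$$
X_i(u)(v\otimes w)=\frac{u}{1-a\xi_i^3u}\,\bigl(\xi_i\,\bar v\otimes w+v\otimes\bar w\bigr).
$$
The vector in parentheses therefore spans the weight space of weight $2\varpi_i-\alpha_i$ in $U(v\otimes w)$. Hence $\bar v\otimes w$ has nonzero image in $M/U(v\otimes w)$. For weight reasons, and by (4), this image is a highest-ℓ-weight vector. Its ℓ-weight is $\omega_{i,a}\omega_{i,a\xi_i^2}\alpha_{i,a}^{-1}$. Thus
$$
\omega_{i,a}\,\omega_{i,a\xi_i^2}\,\alpha_{i,a}^{-1}\ \prec\ \omega_{i,a}\,\omega_{i,a\xi_i^2},
$$
which proves the claim.

Consequently, if $\lambda,\mu\in\mathcal P^+$ and $\lambda\mu^{-1}\in\mathcal Q$, then $\lambda\sim\mu$. So all simple objects of $\mathcal C^\gamma$ lie in one block. Finally, $1\sim\mu^*\mu$ forces $\mu^*\mu\in\mathcal Q$. The class of any element $\lambda\mu^{-1}$ of $\mathcal P$ thus contains $\lambda\mu^*\in\mathcal P^+$, so no $\mathcal C^\gamma$ is zero. ∎

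## 5. The case $\xi=q$

Let $K=\mathbb C(q)$. Its algebraic closure is isomorphic to $\mathbb C$ as a field, and under such an isomorphism $q$ becomes a number of infinite order. Extension of scalars preserves the simplicity of $V(\lambda)$, and does not affect whether a given vector generates a module. So Theorem A holds over $K$.

For Theorem B, the category in [JM] consists of the modules whose ℓ-weights have coefficients in $K$. Call an ℓ-weight *split* if its zeros and poles lie in $K$, and call a module split if all its ℓ-weights are. It is standard that $V(\lambda)$ is split when $\lambda$ is, and that tensor products and duals of split modules are split [FR, FM1].

Every object of the category is split. Otherwise it has a composition factor $V(\lambda)$ with $\lambda$ not split. Then some $\psi_i^\lambda$ has a pole $1/(aq_i)$ with $a\notin K$. By (6) and Lemma 1, $\lambda\alpha_{i,a}^{-1}$ is an ℓ-weight. But $p_{i,1}(\lambda\alpha_{i,a}^{-1})=p_{i,1}(\lambda)-a(1+q_i^2)$ is not in $K$, a contradiction.

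Section 4 now applies over $K$, with $\mathcal P$ replaced by its subgroup of split elements. In Lemma 6, if both ℓ-weights are split, their $i$-th components show that $a_1,\dots,a_k\in K$. The modules constructed after Lemma 6 are defined over $K$ and split. Thus the blocks are the $\mathcal C^\gamma$ with $\gamma$ split, and the remaining $\mathcal C^\gamma$ are zero.
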